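\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\num}[1]{\underline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\UTB}{\textnormal{UTB}}
\newcommand{\PA}{\textnormal{PA}}
\newcommand{\LPA}{\mathcal{L}_{\textnormal{PA}}}
\newcommand{\LP}{\mathcal{L}_{\textnormal{PAP}}}
\newcommand{\LT}{\mathcal{L}_{\textnormal{PAT}}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\Form}{\textnormal{Form}}
\newcommand{\ClTerm}{\textnormal{ClTerm}}
\newcommand{\C}{\mathcal{C}}

\title{Models of compositional truth expand to models of $\UTB$:\\ a short proof}
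\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Łełyk and Wcisło proved that a model of $\PA$ which carries a compositional truth predicate ($\CT^-$) also carries a fully inductive predicate satisfying the uniform Tarski biconditionals ($\UTB$). We give a short proof of this theorem. The predicate comes from a single recursion, each step of which either keeps a formula or replaces it with a default one. The disjunctions with stopping conditions, the rank functions and the infinite descent of the earlier proofs are not needed. We assume neither countability nor any regularity of the truth predicate. The same recursion shows that the resulting expansion of a nonstandard model is recursively saturated, and so reproves Lachlan's theorem.
\end{abstract}

\section{Introduction}

The subject of this paper is the relation between two conservative theories of truth over Peano Arithmetic ($\PA$). The theory $\CT^-$ imposes Tarski's compositional clauses on all arithmetical sentences, nonstandard ones included, but has no induction for the truth predicate. The theory $\UTB$ has full induction, but prescribes the truth values only of the instances of standard formulae. (See \cite{Halbach} for background.) Write $\mathfrak{CT}^-$ and $\mathfrak{UTB}$ for the classes of arithmetical reducts of their models. Although neither theory contains the other, Łełyk and Wcisło \cite[Theorem 4.1]{LW} showed that
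\begin{equation}\label{eq:main}\tag{$\ast$}
\mathfrak{CT}^-\subseteq\mathfrak{UTB}.
\end{equation}
This strengthens two classical results about nonstandard models with a full satisfaction class: such a model is recursively saturated (Lachlan \cite{Lachlan}), and it has an undefinable class (Smith \cite{Smith}). For countable models \eqref{eq:main} follows from Lachlan's theorem by resplendency, but that route is closed in general. We prove \eqref{eq:main} for all models, using nothing beyond the arithmetisation of syntax.

\subsection{A Short Commentary on the Proof}

The argument in \cite{LW}, which builds on \cite{Smith}, first constructs a predicate that satisfies the biconditionals and two particular induction axioms. It then extracts a fully inductive predicate by means of an auxiliary family of partial truth definitions and two applications of overspill. The simplest earlier proof known to us, and the closest to ours, is the one presented by Kossak and Wcisło \cite[Sections 3--5]{KW} and credited there to Wcisło. It removes the second stage by putting all the biconditionals and all the induction axioms on one list of requirements.

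Both proofs run on Lachlan's method, which nests two recursions of nonstandard length. The inner one builds a long definition by cases, called in \cite{KW} a \emph{disjunction with stopping conditions}. It searches for the first requirement violated by a given formula and returns a standard formula that does better. The outer recursion iterates this operation. One then assigns ranks to formulae, proves that the rank rises at each step unless it is already maximal, and concludes by well-foundedness that it is maximal somewhere.

We use one recursion, and run it \emph{downwards} from a nonstandard $c$ to $0$:
\begin{quote}
$\gamma_i$ says: if $\gamma_{i+1}$ meets requirements $0,\dots,i$, then $\gamma_{i+1}$, else $\beta_i$.
\end{quote}
For standard $n$, the formula $\beta_n$ is the obvious arithmetical solution to requirements $0,\dots,n$, so $\gamma_n$ meets these requirements whichever case applies. For the same reason $\gamma_{n+1}$ meets requirements $0,\dots,n+1$, and is therefore kept. Hence $\gamma_0,\gamma_1,\dots$ all define one set, which meets every requirement. Nothing has to be searched for or ranked.

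Several ingredients are borrowed. The idea of a nonstandard sequence of formulae, each of which inspects its predecessor and resorts to standard witnesses, is Lachlan's, and Smith applied it to truth definitions. Our requirements and the formulae $\beta_n$ are essentially those of \cite{KW}; the latter are familiar from the conservativity proof for $\UTB$. Lemma \ref{lem:comm} is a form of the generalised commutativity lemma of \cite{LW}, and it uses Tarski's device of expressing substitution by a quantifier and an equation. Our contribution is the recursion above, with its verification. A smaller point is Definition \ref{def:ext}, which makes it unnecessary to assume or to arrange that truth is invariant under exchanging terms of equal value.

\subsection{Structure of the paper}

Section \ref{sec:not} fixes the notation. Section \ref{sec:easy} proves two routine lemmata. Section \ref{sec:main} contains the recursion and the proof of \eqref{eq:main}, followed by supplements on definability, recursive saturation and partial truth predicates.

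\section{Notation and definitions}\label{sec:not}

For coding in models of $\PA$ we refer to \cite{Kaye}.

\begin{conv}\label{conv}\leavevmode
\begin{enumerate}
\item $\LPA=\{\cdot,+,\leq,0,1,S\}$. The languages $\LT$ and $\LP$ have one more unary predicate, $T$ and $P$ respectively. The connectives $\to$ and $\equiv$ are abbreviations.
\item We identify expressions with their codes, using corners only where they help. For $M\models\PA$, $\Sent(M)$ and $\ClTerm(M)$ are the sets of arithmetical sentences and of closed terms in the sense of $M$. The letters $t,u$ range over closed terms, $t^\circ$ is the value of $t$, and $\num{a}$ is the numeral for $a$.
\item We reserve one variable $v$. The set of arithmetical formulae in the sense of $M$ with no free variable other than $v$ is denoted by $\Form_v(M)$. In formulae of $\LP$ we do not allow $v$ to occur in an argument of $P$. Any sentence can be put in this form by renaming bound variables.
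\item ``Definable in $M$'' means definable by an $\LPA$-formula with parameters. The letter $n$ always denotes a standard number.
\end{enumerate}
\end{conv}

The two theories are exactly those of \cite{LW}.

\begin{defin}
$\CT^-$ consists of $\PA$ and the universal closures of the following clauses, in which the argument of $T$ on the left is an arithmetical sentence:
\begin{enumerate}
\item $T(t\mathrel{R}u)\equiv t^\circ\mathrel{R}u^\circ$, for $R\in\{=,\leq\}$;
\item $T(\neg\phi)\equiv\neg T\phi$;
\item $T(\phi\otimes\psi)\equiv T\phi\otimes T\psi$, for $\otimes\in\{\wedge,\vee\}$;
\item $T(Qx\,\phi(x))\equiv Qt\,T\phi(t)$, for $Q\in\{\exists,\forall\}$.
\end{enumerate}
$\UTB$ consists of $\PA$, induction for all formulae of $\LT$, and the biconditionals
\[\forall\bar t\ \bigl(T\code{\chi(\bar t)}\equiv\chi(\bar t^\circ)\bigr)\]
for all (standard) arithmetical formulae $\chi(\bar x)$.
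\end{defin}

\begin{defin}\label{def:ext}
Let $(M,T)\models\CT^-$ and $\gamma\in\Form_v(M)$. The \textbf{extension} of $\gamma$ is
\[|\gamma|=\{t^\circ \mid t\in\ClTerm(M)\text{ and }\gamma(t)\in T\}.\]
If $\delta$ is an $\LP$-formula in the sense of $M$, then $\delta[\gamma]$ is the arithmetical formula obtained by replacing each atomic subformula $P(s)$ of $\delta$ with
\[\exists v\,(v=s\wedge\gamma).\]
\end{defin}

The formula $\gamma$ is inserted as it stands, with no renaming, and $\delta[\gamma]$ has the same free variables as $\delta$. The map $(\delta,\gamma)\mapsto\delta[\gamma]$ is definable in $M$.

\section{Two easy lemmata}\label{sec:easy}

Fix $(M,T)\models\CT^-$. The first lemma says that any first-order property of $|\gamma|$ can be tested by a single sentence.

\begin{lem}\label{lem:comm}
For every standard $\LP$-formula $\delta(\bar x)$, every $\gamma\in\Form_v(M)$ and all $\bar t\in\ClTerm(M)$,
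\[\delta[\gamma](\bar t)\in T\iff (M,|\gamma|)\models\delta(\bar t^\circ).\]
\end{lem}

\begin{proof}
We use external induction on $\delta$. For a standard term $s(\bar x)$ we have $s(\bar t)^\circ=s(\bar t^\circ)$ in $M$, so clause 1 of $\CT^-$ settles the arithmetical atomic formulae. If $\delta$ is $P(s(\bar x))$, then $\delta[\gamma](\bar t)$ is the sentence $\exists v\,(v=s(\bar t)\wedge\gamma)$. By clauses 4, 3 and 1, it is in $T$ iff some closed term $u$ satisfies $u^\circ=s(\bar t^\circ)$ and $\gamma(u)\in T$, that is, iff $s(\bar t^\circ)\in|\gamma|$. The steps for connectives are clauses 2 and 3. The steps for quantifiers follow from clause 4, since every element of $M$ is the value of a closed term.
\end{proof}

In particular, for every standard arithmetical $\chi$,
\begin{equation}\label{eq:disq}
\chi(\bar t)\in T\iff M\models\chi(\bar t^\circ).
\end{equation}
So the extension of a standard formula is the set which it defines in $M$.

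The second lemma says that finitely many axioms of $\UTB$ are easy to satisfy. Let $(\chi_i)$ list the arithmetical formulae and let $(\mathit{ind}_i)$ list the universally closed induction axioms of $\LP$, both in the order of their codes. Put
\begin{align*}
\delta_i&:=\bigwedge_{j\leq i}\Bigl(\mathit{ind}_j\wedge\forall\bar t\,\bigl(P\code{\chi_j(\bar t)}\equiv\chi_j(\bar t^\circ)\bigr)\Bigr),\\
\beta_i&:=\bigvee_{j\leq i}\exists\bar t\,\bigl(v=\code{\chi_j(\bar t)}\wedge\chi_j(\bar t^\circ)\bigr).
\end{align*}
These definitions are primitive recursive. Carried out in $M$, they give an $\LP$-sentence $\delta_i$ and a formula $\beta_i\in\Form_v(M)$ for every $i\in M$. For $X\subseteq M$ we have $(M,X)\models\UTB$ iff $(M,X)\models\delta_n$ for all $n\in\omega$.

\begin{lem}\label{lem:fin}
$(M,|\beta_n|)\models\delta_n$ for every $n\in\omega$.
\end{lem}

\begin{proof}
Since $\beta_n$ is standard, $|\beta_n|$ is definable in $M$, so it satisfies all induction axioms. By \eqref{eq:disq}, $|\beta_n|$ consists of those sentences $\chi_j(\bar t)$ with $j\leq n$ which belong to $T$. By \eqref{eq:disq} again, it satisfies the biconditionals for $\chi_0,\dots,\chi_n$.
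\end{proof}

\section{The Main Result}\label{sec:main}

\begin{thm}[Łełyk--Wcisło]\label{thm:main}
If $(M,T)\models\CT^-$, then $(M,T')\models\UTB$ for some $T'\subseteq M$. Moreover, $T'$ can be taken definable in $(M,T)$ with parameters.
\end{thm}

We state the recursion for an arbitrary chain of requirements, since we shall use it twice.

\begin{lem}[Main Lemma]\label{lem:main}
Let $(M,T)\models\CT^-$, let $c\in M$ be nonstandard, and let $\C_0\supseteq\C_1\supseteq\dots$ be families of subsets of $M$. Suppose that the maps $i\mapsto\beta_i\in\Form_v(M)$ and $(i,\gamma)\mapsto\sigma(i,\gamma)\in\Sent(M)$, for $i<c$ and $\gamma\in\Form_v(M)$, are definable in $M$, and that for all $n\in\omega$ and all $\gamma$:
\begin{enumerate}
\item[(a)] $\sigma(n,\gamma)\in T$ iff $|\gamma|\in\C_n$;
\item[(b)] $|\beta_n|\in\C_n$.
\end{enumerate}
Then there is $\gamma_0\in\Form_v(M)$ such that $|\gamma_0|\in\C_n$ for all $n\in\omega$.
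\end{lem}

\begin{proof}
In $M$, put $\gamma_c:=(v=v)$ and, for $i=c-1,\dots,0$,
\begin{equation}\label{eq:rec}
\gamma_i:=\bigl(\sigma(i,\gamma_{i+1})\wedge\gamma_{i+1}\bigr)\vee\bigl(\neg\sigma(i,\gamma_{i+1})\wedge\beta_i\bigr).
\end{equation}
This recursion on codes does not mention $T$, so it is available in $\PA$ and yields $\gamma_i\in\Form_v(M)$ for all $i\leq c$.

Let $n\in\omega$. Substituting a term for $v$ in $\gamma_n$ leaves the sentence $\sigma(n,\gamma_{n+1})$ unchanged. So (a) and the clauses for connectives give
\[
|\gamma_n|=\begin{cases}
|\gamma_{n+1}|&\text{if }|\gamma_{n+1}|\in\C_n,\\
|\beta_n|&\text{otherwise.}
\end{cases}
\]
In view of (b), $|\gamma_n|\in\C_n$ in both cases. As $n$ was arbitrary, we also have $|\gamma_{n+1}|\in\C_{n+1}\subseteq\C_n$, so the first case holds for every $n\in\omega$. Therefore
\[|\gamma_0|=|\gamma_1|=\dots=|\gamma_n|\in\C_n\]
for every $n\in\omega$.
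\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M$ is standard, take $T'=T$: the biconditionals are \eqref{eq:disq}, and induction is automatic. Otherwise fix a nonstandard $c$, take $\delta_i$ and $\beta_i$ from Section \ref{sec:easy}, and let
\[\C_n=\{X\subseteq M\mid (M,X)\models\delta_n\},\qquad \sigma(i,\gamma)=\delta_i[\gamma].\]
The families decrease because $\delta_{n+1}$ implies $\delta_n$. Condition (a) holds by Lemma \ref{lem:comm}, and (b) is Lemma \ref{lem:fin}. By the Main Lemma, $T'=|\gamma_0|$ satisfies every $\delta_n$, so $(M,T')\models\UTB$. It is defined in $(M,T)$ by the formula $\exists t\,(t^\circ=x\wedge T\gamma_0(t))$.
\end{proof}

This completes the proof of \eqref{eq:main}. The descent arguments of \cite{LW,KW} show that some member of a sequence of formulae works. Here the formula is explicit: $\gamma_0$ is a primitive recursive function of $c$, and any nonstandard $c$ will do. Thus we have also proved the following.

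\begin{prop}
There is one $\LT$-formula $\theta(x,y)$ such that, for every $(M,T)\models\CT^-$ and every nonstandard $c\in M$, the formula $\theta(x,c)$ defines a predicate satisfying $\UTB$.\qed
\end{prop}

Łełyk and Wcisło add that their expansion is recursively saturated, by an appeal to \cite[Theorem 3.1]{Smith}. The Main Lemma gives this directly for our $T'$. Passing to the arithmetical reduct, we also recover Lachlan's theorem.

\begin{prop}[Lachlan, Smith]
If $(M,T)\models\CT^-$ is nonstandard and $\alpha\in\Form_v(M)$, then $(M,|\alpha|)$ is recursively saturated.
\end{prop}

\begin{proof}
Let $\{\phi_n(x,a)\mid n\in\omega\}$ be a recursive type, finitely satisfied in $(M,|\alpha|)$. We may assume that it has a single parameter $a$ and that $v$ does not occur in it. Put
\[\psi_n(v,y):=\exists x\,\Bigl(x=v\wedge\bigwedge_{j\leq n}\phi_j(x,y)\Bigr),\]
and let $D_n\neq\emptyset$ be the set defined by $\psi_n(v,a)$ in $(M,|\alpha|)$. The recursive sequence $(\psi_n)$ extends to a sequence $(\psi_i)_{i<c}$ of nonstandard length coded in $M$. By overspill for an arithmetical formula we may shorten it so that all its terms are $\LP$-formulae with free variables among $v,y$, obeying Convention \ref{conv}. Let
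\begin{gather*}
\C_n=\{X\mid\emptyset\neq X\subseteq D_n\},\qquad \beta_i=\psi_i[\alpha](v,\num{a}),\\
\sigma(i,\gamma)=(\exists v\,\gamma)\wedge\forall v\,(\gamma\to\beta_i).
\end{gather*}
By Lemma \ref{lem:comm}, $\beta_n(t)\in T$ iff $t^\circ\in D_n$. This gives (b) and, with the compositional clauses, (a). The Main Lemma provides a nonempty subset of $\bigcap_n D_n$, and any of its elements realises the type.
\end{proof}

We end with two variants of the hypothesis of Theorem \ref{thm:main} that occur in the literature.

\begin{enumerate}
\item The quantifier clause may be stated with numerals in place of closed terms, as in \cite{KW}. One then sets $|\gamma|=\{a\mid\gamma(\num{a})\in T\}$ and takes numerals as witnesses in the proof of Lemma \ref{lem:comm}. The rest is unchanged.
\item As noted in \cite{LW}, a partial truth predicate is enough. Suppose that the clauses of $\CT^-$ hold only for closed-term instances of formulae with codes below a nonstandard $d$. Our proof of Theorem \ref{thm:main} applies them only to instances of standard formulae and of subformulae of $\gamma_0$. When the recursion \eqref{eq:rec} in that proof is started at a standard $c$, the formula $\gamma_0$ is standard. By overspill in $M$, there is a nonstandard $c$ for which all subformulae of $\gamma_0$ still have codes below $d$. With this $c$ the proof goes through.
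\end{enumerate}

\end{document}
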